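\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hsep}{H_{\rm sep}}
\newcommand{\csep}{c_{\rm sep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On separable Hadwiger numbers in low and high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

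\begin{document}

\begin{abstract}
The \emph{separable Hadwiger number} of a convex body in $\E^d$ is the largest vertex degree in the contact graph of a totally separable packing of its translates. Bezdek and Nasz\'odi showed that for smooth or strictly convex bodies it is $2d$ when $d\le4$, described the extremal configurations, and gave the bound $2^{d+1}-3$ for $d\ge5$.

We prove that their value and description hold exactly when $d\le5$. The description fails for $d=6$, and the value fails for $d=7$. The value for $d=6$ remains undetermined. For large $d$, we lower the upper bound to $1.147^d$ and construct bodies with separable Hadwiger number at least $1.067^d$. We also answer two questions of Bezdek and Nasz\'odi on contact numbers. The proofs use eigenvalues of nonnegative matrices, Hilbert functions of finite sets, and the joints theorem.
\end{abstract}
\maketitle

\section{Introduction}

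We write $\E^d$ for Euclidean $d$-space, $\oo$ for its origin, $\ev_1,\dots,\ev_d$ for its standard basis, and $\one$ for the all-ones vector. The letter $\K$ stands for an $\oo$-symmetric \emph{convex body}, that is, a compact convex set with interior points and with $\K=-\K$. It is \emph{smooth} if each boundary point lies in only one supporting hyperplane, and \emph{strictly convex} if $\bd\K$ contains no segment.

Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FT}, a packing of translates of $\K$ is called \emph{totally separable} if every two members are separated by a hyperplane that meets the interior of no member. The \emph{contact graph} of a packing has the members as vertices and the touching pairs as edges. We study the degrees and the number of edges of these graphs. For background, see the survey \cite{BL}.

\subsection{Separable Hadwiger numbers}

The following notions are taken from \cite{BKO,BN}.

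\begin{definition}
Let $\x_1,\dots,\x_n\in\bd\K$. The translates $2\x_i+\K$ form a \emph{separable Hadwiger configuration} if adding $\K$ to them gives a totally separable packing. The largest possible $n$ is the \emph{separable Hadwiger number} $\Hsep(\K)$.

A basis $\x_1,\dots,\x_d\in\bd\K$ of $\E^d$ is an \emph{Auerbach basis} of $\K$ if the functionals of the dual basis are bounded by $1$ on $\K$.
\end{definition}

Every $\K$ has an Auerbach basis, and so $\Hsep(\K)\ge2d$. For smooth or strictly convex $\K$, Bezdek and Nasz\'odi \cite{BN} proved that if $d\le4$, then $\Hsep(\K)=2d$ and all extremal configurations come from Auerbach bases. For $d\ge5$ they proved $\Hsep(\K)\le2^{d+1}-3$.

The strongest later results that we know of are due to Nasz\'odi and Swanepoel \cite{NS}. They obtained the upper bounds $15$, $27$, $63$ for $d=5,6,7$. They also found smooth and strictly convex bodies with $\Hsep(\K)\ge2d+2$ for all $d\ge8$, and with $\Hsep(\K)=\Omega((3/\sqrt8)^d)$, where $3/\sqrt8=1.0606\ldots$. This left open whether $\Hsep(\K)=2d$ in dimensions $5$, $6$ and $7$.

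Our first main result settles dimension five and improves the upper bound exponentially. Set
\[
\kappa:=\frac{3\sqrt2-4}{8}=0.03033\ldots,\qquad
\gamma:=\frac{(1+\kappa)^{1+\kappa}}{\kappa^\kappa}=1.1466\ldots.
\]

\begin{theorem}\label{thm:upper}
Suppose that the $\oo$-symmetric convex body $\K\subset\E^d$ is smooth \emph{or} strictly convex.
\begin{enumerate}[(a)]
\item If $d\le5$, then $\Hsep(\K)=2d$, and every separable Hadwiger configuration with $2d$ members has the form $\{\pm2\x_i+\K\}_{i=1}^d$ for an Auerbach basis $\x_1,\dots,\x_d$.
\item If $d=6,7,8$, then $\Hsep(\K)\le15,27,53$, respectively.
\item If $d\ge5$, then $\Hsep(\K)\le2\cdot34^{2\sqrt d+3}\gamma^d$. In particular, $\Hsep(\K)<1.147^d$ for large $d$.
\end{enumerate}
\end{theorem}

Our second main result shows that part (a) extends to no higher dimension, and it settles dimension seven.

\begin{theorem}\label{thm:lower}
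In each of the following cases there is an $\oo$-symmetric, smooth \emph{and} strictly convex body $\K\subset\E^d$ with the stated property.
\begin{enumerate}[(a)]
\item For $d\ge6$: some separable Hadwiger configuration of $\K$ has $2d$ members, and its translation vectors do not form $d$ opposite pairs.
\item For $d\ge7$: $\Hsep(\K)\ge2d+4$. For $d\ge8$: $\Hsep(\K)\ge2d+12$.
\item For all large $d$: $\Hsep(\K)\ge1.067^d$.
\end{enumerate}
\end{theorem}

Thus $d=6$ is the only dimension in which it is unknown whether $\Hsep(\K)=2d$ for all smooth or strictly convex $\K$.

\subsection{Admissible matrices}

Theorem~\ref{thm:upper} will be deduced from two rank estimates.

\begin{definition}
A real square matrix is \emph{admissible} if its diagonal entries are $1$ and its other entries lie in $[-1,0]$. It is \emph{strictly admissible} if, in addition, no entry equals $-1$. Symmetry is not required.
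\end{definition}

Let $T_\ell$ denote the Chebyshev polynomial of the first kind of degree $\ell$.

\begin{theorem}\label{thm:rank}
Let $A$ be an admissible matrix of order $n\ge1$.
\begin{enumerate}[(a)]
\item If $A$ is strictly admissible and has rank $r\le8$, then $n<\max\{2r,\,8r/(9-r)\}$.
\item Let $\rank A\le d$. For integers $k\ge0$ and $\ell\ge1$, put $T:=T_\ell(3)$ and $R:=\binom{d+k+\ell}{d}\big/\binom{d+k}{d}$. If $R<T^2$, then
\[
n\le\frac{T^2-1}{T^2-R}\binom{d+k+\ell}{d}.
\]
\end{enumerate}
\end{theorem}

The upper bounds of \cite{NS} come from adding a constant matrix to $A$ and comparing trace with Frobenius norm. The addition may raise the rank by one. In part (a) we avoid this loss by treating the Perron eigenvalue separately.

The case $k=0$ of part (b) is Alon's argument for perturbed identity matrices \cite{Al}, with Chebyshev polynomials in place of powers. The value $\gamma$ is reached by letting $k$ grow linearly with $d$. It coincides with the base in the Kabatiansky--Levenshtein bound \cite{KL} for spherical codes of angle $\arccos(1/3)$, although no positive definiteness is available here.

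\subsection{Maximum separable contact numbers}

Let $\csep(\K,n)$ be the largest number of touching pairs in a totally separable packing of $n$ translates of $\K$. In the plane it is known exactly \cite{NS}. For smooth $\K$ and $d\le4$, it is shown in \cite{BN} that $\csep(\K,n)\le dn-f(\K)n^{(d-1)/d}$ with $f(\K)>0$. Section~5 of that paper asks whether strict convexity can replace smoothness, and whether $f(\K)$ can be bounded below in terms of $d$ alone. Both answers are affirmative, and dimension five can be included.

\begin{theorem}\label{thm:contact}
Let $2\le d\le5$, and let $\K\subset\E^d$ be an $\oo$-symmetric convex body that is smooth or strictly convex. Then, for all $n\ge1$,
\[
\csep(\K,n)\le dn-\frac{n^{(d-1)/d}}{2\,(d!)^{1/d}}.
\]
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:basics} recalls the passage from configurations to matrices and collects two auxiliary lemmas. The upper bounds are proved in Section~\ref{sec:upper}, the constructions are given in Section~\ref{sec:lower}, and contact numbers are treated in Section~\ref{sec:contact}. Section~\ref{sec:remarks} discusses what remains open.

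\section{Linearization and auxiliary lemmas}\label{sec:basics}

For vectors $\x_1,\dots,\x_n\in\E^d$ and linear functionals $f_1,\dots,f_n$, let $A:=(f_i(\x_j))$. Consider the following conditions, each required for all $i\ne j$:
\begin{align}
f_i(\x_j)=-1&\iff\x_j=-\x_i,\label{eq:sc}\\
f_i(\x_j)=-1&\iff f_j=-f_i.\label{eq:sm}
\end{align}
We quote the following from \cite[Lemma~2.1 and its proof]{BN}.

\begin{lemma}\label{lem:lin}\leavevmode
\begin{enumerate}[(i)]
\item Let $\{2\x_i+\K\}_{i=1}^n$ be a separable Hadwiger configuration of a smooth or strictly convex $\K$. Then there are linear functionals $f_i$, with $|f_i|\le1$ on $\K$, for which $A$ is admissible. Condition \eqref{eq:sc} holds if $\K$ is strictly convex, and \eqref{eq:sm} holds if $\K$ is smooth.
\item If $A$ is admissible and both \eqref{eq:sc} and \eqref{eq:sm} hold, then $\{2\x_i+\K\}_{i=1}^n$ is a separable Hadwiger configuration of some $\oo$-symmetric, smooth and strictly convex body $\K\subset\E^d$.
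\end{enumerate}
\end{lemma}

The next lemma is a matrix form of the dimension reduction in \cite[Note~2.2]{BN}.

\begin{lemma}\label{lem:pairs}
In the setting of Lemma~\ref{lem:lin}(i), the indices split into $s\ge0$ pairs and a set $U$ with the following properties. Each pair has principal submatrix $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. The principal submatrix $A_U$ is strictly admissible or empty, and $s+\rank A_U\le\rank A$. If $U=\emptyset$, then $A$ is block diagonal with the pairs as blocks.
\end{lemma}

\begin{proof}
Assume \eqref{eq:sc}, and pair $i$ with $i'$ when $\x_{i'}=-\x_i$. The pairs are disjoint, because the columns of an admissible matrix are distinct. Columns $i$ and $i'$ are opposite, and both are nonpositive outside rows $i,i'$, so they vanish there. Hence $A$ is block triangular, and its rank is at least the sum of the ranks of the diagonal blocks. By \eqref{eq:sc}, no entry of $A_U$ is $-1$. Under \eqref{eq:sm}, apply the same argument to the rows.
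\end{proof}

For a finite nonempty set $S\subset\E^d$, let $V_k(S)\subseteq\R^S$ be the space of restrictions to $S$ of polynomials of degree at most $k$. Its dimension $h_k(S)$ is the \emph{Hilbert function} of $S$. We need a weak form of Macaulay's growth theorem \cite{Ma}, and we include the short classical proof.

\begin{lemma}\label{lem:hilbert}
The ratio $h_k(S)/\binom{d+k}{d}$ is nonincreasing in $k$.
\end{lemma}

\begin{proof}
Order the monomials first by degree and then lexicographically. Call a monomial \emph{standard} if, on $S$, it is not a linear combination of smaller monomials. There are $h_k(S)$ standard monomials of degree at most $k$, and every divisor of a standard monomial is standard.

Let $M_k$ be the set of tuples $a=(a_0,\dots,a_d)$ of nonnegative integers with sum $k$ such that $X_1^{a_1}\cdots X_d^{a_d}$ is standard. Then $|M_k|=h_k(S)$. Decreasing a positive coordinate of a member of $M_{k+1}$ by one gives a member of $M_k$. Therefore
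\[
(k+1)h_{k+1}(S)=\sum_{i=0}^d\sum_{a\in M_{k+1}}a_i\le\sum_{i=0}^d\sum_{b\in M_k}(b_i+1)=(d+k+1)h_k(S).\qedhere
\]
\end{proof}

The last lemma of this section is an approximate form of the scaling theorem of Barthe \cite{Ba} and Forster \cite{Fo}.

\begin{lemma}\label{lem:scale}
Let $V\subseteq\R^N$ be a subspace of dimension $h\ge1$, and put $\delta:=h/N$. Suppose that the projection of $V$ to any $j$ coordinates has dimension at least $\delta j$. Then for every $\eta>0$ there is a positive diagonal matrix $D$ such that the orthogonal projection $P$ onto $DV$ satisfies $|P_{ii}-\delta|<\eta$ for all $i$.
\end{lemma}

\begin{proof}
Let $\ve_1,\dots,\ve_N\in\R^h$ be the rows of a matrix whose columns are a basis of $V$. For $t\in\R^N$, set
\[
\Phi(t):=\log\det\Big(\sum_i e^{t_i}\ve_i\ve_i^{\top}\Big)-\delta\sum_it_i.
\]
If $D$ has diagonal entries $e^{t_i/2}$, then $\partial\Phi/\partial t_i=P_{ii}-\delta$. It suffices to show that $\Phi$ is bounded below. Indeed, $\Phi(t)+\eta\sqrt{1+|t|^2}$ then has a minimizer, and $|\nabla\Phi|<\eta$ at that point.

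After relabelling, assume $t_1\ge\dots\ge t_N$. Choose a basis $\{\ve_i\}_{i\in B}$ greedily in this order. Then $b_j:=|B\cap\{1,\dots,j\}|\ge\delta j$, with equality for $j=N$. Summation by parts gives
\[
\sum_{i\in B}t_i-\delta\sum_it_i=\sum_{j<N}(t_j-t_{j+1})(b_j-\delta j)\ge0.
\]
By the Cauchy--Binet formula, $\Phi(t)\ge\log\big(\det(\ve_i:i\in B)^2\big)$. There are only finitely many bases $B$, so $\Phi$ is bounded below.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and \ref{thm:rank}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We begin with part (a). Let $m:=n-r$. We may assume $m\ge1$. The matrix $B=(b_{ij}):=I-A$ has zero diagonal, and its entries lie in $[0,\mu]$ for some $\mu<1$. Among its complex eigenvalues $\lambda_1,\dots,\lambda_n$, at least $m$ equal $1$. By the Perron--Frobenius theorem, its spectral radius $\rho\ge1$ is an eigenvalue.

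For $\sigma>\rho$, the vector $\ve:=\sum_{j\ge0}\sigma^{-j}B^j\one$ is positive and satisfies $B\ve\le\sigma\ve$. The matrix $(b_{ij}\sqrt{v_j/v_i})$ is similar to $B$. Schur's inequality, which bounds $\sum|\lambda_i|^2$ by the squared Frobenius norm, gives
\[
\sum_i|\lambda_i|^2\le\sum_{i,j}b_{ij}^2\frac{v_j}{v_i}\le\mu\sum_i\frac{(B\ve)_i}{v_i}\le\mu n\sigma.
\]
Letting $\sigma\to\rho$, we obtain
\begin{equation}\label{eq:moments}
\sum_i\lambda_i=0,\qquad\sum_i|\lambda_i|^2<n\rho.
\end{equation}

Suppose that $\rho=1$, and set aside $m$ eigenvalues equal to $1$. The other $r$ have sum $-m$, so \eqref{eq:moments} and the Cauchy--Schwarz inequality give $m+m^2/r<m+r$. Thus $m<r$, that is, $n<2r$.

Suppose that $\rho>1$, and set aside $\rho$ as well. The other $r-1$ eigenvalues have sum $-(\rho+m)\neq0$. Hence $r\ge2$ and
\[
\rho^2+m+\frac{(\rho+m)^2}{r-1}<(m+r)\rho.
\]
Equivalently,
\[
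r\rho^2-\big((r-3)m+r(r-1)\big)\rho+m(m+r-1)<0.
\]
The discriminant of this quadratic in $\rho$ must be positive. It equals
\[
(r-1)(m+r)\big(r(r-1)-(9-r)m\big)=(r-1)\,n\,\big(8r-(9-r)n\big),
\]
and so $n<8r/(9-r)$.

We turn to part (b). Write $A=(f_i(\x_j))$ with $\x_j\in\E^d$ and linear functionals $f_i$. The points $\x_j$ are distinct. Choose a nonempty subset $S$ of them that minimizes $\delta:=h_k(S)/|S|$. Comparison with the whole set shows that
\begin{equation}\label{eq:delta}
\delta\le\frac1n\binom{d+k}{d}.
\end{equation}
By minimality, Lemma~\ref{lem:scale} applies to $V_k(S)$. Let $D$ be a matrix given by that lemma. Let $P$ and $Q$ be the orthogonal projections of $\R^S$ onto $DV_k(S)$ and $DV_{k+\ell}(S)$, respectively. For small $\eta$, all $P_{ii}$ are positive.

The polynomial $p(t):=T_\ell(2t+1)/T$ satisfies $p(1)=1$, and $|p|\le1/T$ on $[-1,0]$. Fix $\x_i\in S$, and define $\uu\in\R^S$ by
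\[
u_j:=P_{ij}\,p(f_i(\x_j)).
\]
The $i$th row of $P$ lies in $DV_k(S)$, and $p\circ f_i$ has degree at most $\ell$. Hence $\uu\in DV_{k+\ell}(S)$. Since $\sum_jP_{ij}^2=P_{ii}$, we have
\[
u_i=P_{ii},\qquad|\uu|^2\le P_{ii}^2+T^{-2}(P_{ii}-P_{ii}^2).
\]
It follows that
\[
Q_{ii}=|Q\ev_i|^2\ge\frac{\ip{\ev_i}{\uu}^2}{|\uu|^2}\ge\frac{P_{ii}}{P_{ii}+T^{-2}(1-P_{ii})}.
\]
Sum over $i$, use $\tr Q=h_{k+\ell}(S)$, and let $\eta\to0$. Together with Lemma~\ref{lem:hilbert}, this yields
\[
R\,h_k(S)\ge h_{k+\ell}(S)\ge\frac{h_k(S)}{\delta+T^{-2}(1-\delta)}.
\]
Therefore $\delta\ge(T^2-R)/\big(R(T^2-1)\big)$, and \eqref{eq:delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a separable Hadwiger configuration with $n$ members, and let $A$, $s$, $U$ be as in Lemma~\ref{lem:pairs}. Then $n=2s+|U|$ and $\rank A\le d$.

For part (a), note that $8r/(9-r)\le2r$ when $r\le5$. By Theorem~\ref{thm:rank}(a), $|U|<2\rank A_U$ unless $U$ is empty. Consequently,
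\begin{equation}\label{eq:span}
n\le2\rank A\le2\dim\operatorname{span}\{\x_1,\dots,\x_n\}\le2d.
\end{equation}
If $n=2d$, then $U=\emptyset$. Label the pairs as $\{i,i'\}$ for $i=1,\dots,d$. Since $A$ is block diagonal, $f_1,\dots,f_d$ is the dual basis of $\x_1,\dots,\x_d$, and $f_j(\x_{i'})=-f_j(\x_i)$ for all $j\le d$. Thus $\x_1,\dots,\x_d$ is an Auerbach basis and $\x_{i'}=-\x_i$.

For part (b), Theorem~\ref{thm:rank}(a) gives $|U|\le15$ if $\rank A_U=6$, and $|U|\le27$ if $\rank A_U=7$. As $s+\rank A_U\le d$, we get $n\le\max\{12,15\}$ for $d=6$, and $n\le\max\{14,17,27\}$ for $d=7$. For $d=8$, use Theorem~\ref{thm:rank}(b) with $k=0$ and $\ell=2$. Then $T=17$, $R=45$, and $n\le45\cdot288/244<54$.

For part (c), put $q:=(3+\sqrt8)^2=1+1/\kappa<34$, and choose
\[
\ell:=\lceil\sqrt d\,\rceil\ge3,\qquad k:=\lceil\kappa d\rceil+\ell.
\]
We have $T^2\ge q^\ell/4$. Using $d\le\ell^2$, we also have
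\begin{align*}
R=\prod_{j=1}^\ell\Big(1+\frac d{k+j}\Big)
&\le\Big(1+\frac d{\kappa d+\ell}\Big)^\ell
=q^\ell\Big(1-\frac{\ell}{(1+\kappa)(\kappa d+\ell)}\Big)^\ell\\
&\le q^\ell\exp\Big(-\frac1{(1+\kappa)(\kappa+1/\ell)}\Big)<\frac{q^\ell}8.
\end{align*}
Hence $R<T^2/2$, and Theorem~\ref{thm:rank}(b) gives $n\le2\binom{d+k+\ell}d$. The binomial theorem, applied to $\frac1{1+\kappa}+\frac1q=1$, shows that $\binom{d+j}{d}\le(1+\kappa)^dq^j$ for all $j\ge0$. Since $k+\ell\le\kappa d+2\sqrt d+3$ and $(1+\kappa)q^\kappa=\gamma$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We make certain admissible matrices strictly admissible by lifting their points to rapidly decreasing heights in one new dimension. The device is modelled on the construction of acute sets by Gerencs\'er and Harangi \cite{GH}.

\begin{lemma}\label{lem:lift}
Let $\beta>0$, and let $\y_1,\dots,\y_N\in\E^m$ satisfy
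\[
|\y_i|^2=\beta+4,\qquad\beta-4\le\ip{\y_i}{\y_j}\le\beta\quad(i\ne j).
\]
Then there is a strictly admissible matrix of order $N+1$ and rank at most $m+2$. If some unit vector $\uu$ satisfies $|\ip{\uu}{\y_i}|<\sqrt2$ for all $i$, then there is also one of order $N+2$ and rank at most $m+2$.
\end{lemma}

\begin{proof}
Equip $\R\times\E^m\times\R$ with the bilinear form
\[
[(t,\y,z),(t',\y',z')]:=-\beta tt'+\ip{\y}{\y'}+zz'.
\]
We construct vectors $\w_i$ with $[\w_i,\w_i]>0$ whose normalized products
\[
a_{ij}:=[\w_i,\w_j]\big/\sqrt{[\w_i,\w_i][\w_j,\w_j]}
\]
lie in $(-1,0]$ for $i\neq j$. The matrix $(a_{ij})$ is then as required.

Let $0<\eta\le\min\{1,\beta\}$. For $i=1,\dots,N$, put
\[
z_i:=10^{-i}\eta,\qquad\w_i:=\Big(1+\frac{z_i^2}{8\beta},\ \y_i,\ z_i\Big).
\]
Since $z_i^2\le\beta$,
\[
[\w_i,\w_i]=4+\frac34z_i^2-\frac{z_i^4}{64\beta}\ge4+\frac{z_i^2}2.
\]
For $i<j$, we have
\[
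-[\w_i,\w_j]=\big(\beta-\ip{\y_i}{\y_j}\big)+\frac{z_i^2}8-z_j\Big(z_i-\frac{z_j}8-\frac{z_i^2z_j}{64\beta}\Big).
\]
The first term lies in $[0,4]$, and the subtracted term lies in $[0,z_i^2/10]$. Thus $0<-[\w_i,\w_j]\le4+z_i^2/8$. Moreover,
\[
(4+z_i^2/8)^2<16+2z_i^2\le[\w_i,\w_i][\w_j,\w_j].
\]
So $a_{ij}\in(-1,0)$.

For the first claim, add $\w_0:=(1/\beta,\oo,\sqrt{1+1/\beta})$. Then $[\w_0,\w_0]=1$, and $a_{0i}\to-1/2$ as $\eta\to0$. Any small $\eta$ will do.

For the second claim, choose $\omega$ with $\max_i|\ip{\uu}{\y_i}|<\omega<\sqrt2$, and add instead the two vectors
\[
\w_\pm:=\big(\omega/\beta,\ \pm\uu,\ \sqrt{1+\omega^2/\beta}\,\big).
\]
Then $[\w_+,\w_+]=[\w_-,\w_-]=2$ and $[\w_+,\w_-]=0$. As $\eta\to0$, the normalized product of $\w_\pm$ and $\w_i$ tends to $(-\omega\pm\ip{\uu}{\y_i})/\sqrt8\in(-1,0)$. Again, any small $\eta$ will do.
\end{proof}

We apply the lemma to the classical two-distance sets associated with the Petersen, Clebsch and Schl\"afli graphs.

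\begin{example}\label{ex:sets}\leavevmode
\begin{enumerate}[(i)]
\item The $10$ vectors $2(\ev_a+\ev_b)-\frac45\one$, $1\le a<b\le5$, lie in the four-dimensional subspace $\one^\perp$ of $\E^5$. Their squared length is $24/5$, and their inner products are $4/5$ and $-16/5$. Take $\beta=4/5$ and $\uu=\frac{\sqrt5}2(\ev_1-\frac15\one)$. Then $|\ip{\uu}{\y_i}|\le3/\sqrt5<\sqrt2$. We obtain a strictly admissible matrix of order $12$ and rank at most $6$.
\item The $16$ vectors in $\{-1,1\}^5$ with an even number of negative entries have squared length $5$ and inner products $1$ and $-3$. With $\beta=1$ and $\uu=\ev_1$, we obtain order $18$ and rank at most $7$.
\item Let $\ve_1,\ve_2,\ve_3\in\E^2$ have squared length $8/3$ and mutual inner products $-4/3$. The $27$ vectors $(\ve_a,-\ve_b,\oo)$, $(\oo,\ve_a,-\ve_b)$, $(-\ve_b,\oo,\ve_a)$ of $\E^6$, where $1\le a,b\le3$, have squared length $16/3$ and inner products $4/3$ and $-8/3$. With $\beta=4/3$, we obtain order $28$ and rank at most $8$.
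\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A strictly admissible matrix of order $n$ and rank at most $r$ can be written as $(f_i(\x_j))$ with $\x_j\in\E^r$. No two of the $\x_i$ are opposite, and no two of the $f_i$ are opposite. For $d\ge r$, view $\E^r$ as a coordinate subspace of $\E^d$, and extend each $f_i$ by zero on the orthogonal complement. Add the vectors $\pm\ev_j$, $r<j\le d$, with the functionals $\pm\ip{\ev_j}{\cdot}$. Lemma~\ref{lem:lin}(ii) now gives a smooth and strictly convex body having a separable Hadwiger configuration with $n+2(d-r)$ members. Parts (a) and (b) follow from Example~\ref{ex:sets}.

For part (c), we use the Gilbert--Varshamov argument for constant weight codes. Let $w=2b+1$ be the largest odd integer with $7w\le d$. Take a maximal family $\mathcal F$ of $w$-subsets of $\{1,\dots,7w\}$ in which any two sets share at most $b$ elements. The matrix
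\[
\Big(\frac{|F\cap G|-b}{b+1}\Big)_{F,G\in\mathcal F}
\]
is strictly admissible. Its rank is at most $7w$, because $|F\cap G|-b=\ip{\chi_F-\frac bw\one}{\chi_G}$, where $\chi$ denotes the indicator vector.

A given $w$-set shares more than $b$ elements with at most $2^w\binom{6w}{b}$ sets of size $w$. By maximality and Stirling's formula,
\[
|\mathcal F|\ge\frac{\binom{7w}{w}}{2^w\binom{6w}{b}}=\Big(\frac{7^7\cdot11^{11/2}}{2\cdot72^6}\Big)^{w+o(w)}.
\]
The base exceeds $1.578$, while $1.067^7<1.575$. Since $7w>d-14$, part (c) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:contact}}\label{sec:contact}

A \emph{joint} of a family of lines in $\E^d$ is a point lying on $d$ of the lines with linearly independent directions. We replace the isoperimetric argument of \cite{BN} by the joints theorem, first proved for $d=3$ by Guth and Katz \cite{GK}. We use the version of Yu and Zhao \cite{YZ}.

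\begin{lemma}\label{lem:joints}
For $d\ge2$, a family of $L$ lines in $\E^d$ has at most $\frac{((d-1)!)^{1/(d-1)}}{d}L^{d/(d-1)}$ joints.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Draw the contact graph with the centers of the translates as vertices and with segments as edges. Call a vertex \emph{full} if its degree is $2d$, and let $W$ be the set of the remaining vertices. By Theorem~\ref{thm:upper}(a), the number of edges is at most $dn-|W|/2$. By the same result, the edges at a full vertex form $d$ opposite pairs in independent directions.

Let $r(v)$ be the dimension of the span of the edge directions at a vertex $v$. By \eqref{eq:span}, $\deg v\le2r(v)$.

Consider a line containing an edge. The union of the edges on this line has two extreme points. Neither is full, since each has an edge with no opposite edge. So each such line accounts for at least two incidences between edges and vertices of $W$, and different lines account for different incidences. The number of these lines is therefore at most
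\[
\frac12\sum_{v\in W}\deg v\le\sum_{v\in W}r(v).
\]
Every full vertex is a joint of these lines. Through each $v\in W$, add $d-r(v)$ further lines that make $v$ a joint. We obtain at most $d|W|$ lines with at least $n$ joints. Lemma~\ref{lem:joints} gives
\[
n\le\frac{((d-1)!)^{1/(d-1)}}{d}\,(d|W|)^{d/(d-1)}=(d!)^{1/(d-1)}|W|^{d/(d-1)}.
\]
Hence $|W|\ge n^{(d-1)/d}/(d!)^{1/d}$, as required.
\end{proof}

\section{Remarks}\label{sec:remarks}

In dimension six, the maximum of $\Hsep(\K)$ over smooth or strictly convex bodies lies between $12$ and $15$, and we have not determined it. By Lemmas~\ref{lem:lin} and \ref{lem:pairs}, it exceeds $12$ exactly when there is a strictly admissible matrix of order $13$ and rank $6$. The vectors of Example~\ref{ex:sets}(ii) give the admissible matrix $\big((\ip{\y_i}{\y_j}-1)/4\big)$ of order $16$ and rank $6$. So any improvement of the bound $15$ has to make further use of strictness.

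Our bounds are below $2^{d+1}-3$ in every dimension $d\ge5$. For $d\le8$ this is immediate from Theorem~\ref{thm:upper}. For $d\ge9$, take $\ell=1$ and $k+1=\lceil d/7\rceil$ in Theorem~\ref{thm:rank}(b), to get $\Hsep(\K)\le8\binom{d+\lceil d/7\rceil}{d}$. This is at most $960$ for $9\le d\le14$, and less than $48\cdot1.54^d$ for $d\ge15$.

The true exponential rate remains open. By \cite{NS}, unit vectors in $\E^{d-1}$ with mutual inner products in $(-1/3,1/3)$ give a separable Hadwiger configuration of the same size in $\E^d$. Lowering $\gamma$ would thus improve on the Kabatiansky--Levenshtein bound for such codes. For spherical codes that bound was recently improved (see the account in \cite{Barg}). We do not know whether those methods extend to admissible matrices.

Finally, the exponent $(d-1)/d$ in Theorem~\ref{thm:contact} is optimal. If $n$ is a $d$th power, then a cubical block of the lattice generated by twice an Auerbach basis has $dn-dn^{(d-1)/d}$ touching pairs. It would be interesting to know whether the constant $1/(2(d!)^{1/d})$ can be replaced by $d$ for $d=3,4,5$.

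\end{document}
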